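\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A local estimate for disjoint minimal graphs]{A local estimate for disjoint minimal graphs in nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three minimal graphs supported on disjoint subsets of a ball $B_R$ satisfy
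$\prod_j\min\{1,r^{-1}\sup_{B_r}u_j\}\le C(r/R)^\gamma$, where $C,\gamma>0$ depend only on the dimension. The ball may lie in any complete manifold of nonnegative sectional, or suitable intermediate Ricci, curvature. Hence such a manifold supports at most two disjoint minimal graphs. For $\R^n$ this is Meeks' conjecture, recently proved by Qiu and Yin. For two graphs we obtain a sharp bound on the product of the heights.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$, without boundary, and let $B_R$ be the open ball of radius $R$ about a fixed point $p$. A continuous function $u:\overline{B_R}\to[0,\infty)$, $u\not\equiv0$, is called \textit{admissible} in $B_R$ if it is a $C^2$ solution of
\begin{equation}\label{mse}
\diver\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0
\end{equation}
in $B_R\cap\{u>0\}$. Nothing is prescribed on $\partial B_R$. For $R=\infty$ we call $u$ \textit{entire}. Admissible functions $u_j$ are \textit{disjoint} if $u_iu_j\equiv0$ for $i\neq j$. A nonzero solution of (\ref{mse}) on an open set, with zero boundary values, gives an entire admissible function: extend its positive or negative part by zero. Let $s(M)$ be the largest number of disjoint entire admissible functions.

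The problem of bounding $s(\R^n)$ comes from the work of Meeks and Rosenberg \cite{MR}, and Meeks conjectured that the answer is two. Li and Wang \cite{LW} proved that $s(\R^n)\le 2^{n+1}(n+1)$. Tkachev \cite{T} improved this to $e(n+1)^2$, and to $3$ for $n=2$. Spruck \cite{Sp} and Benedetti and Nelli \cite{BN} obtained the bound two under growth assumptions. The conjecture has now been proved, by Li and Wu \cite{LWu} for $n=2$ and by Qiu and Yin \cite{QY} for all $n$. These papers also show that two disjoint graphs cannot have sublinear growth. The proof in \cite{QY} passes to blow-down limits and applies a strong maximum principle for perimeter minimizers. It is Euclidean and concerns entire functions.

In this paper we prove an estimate in a bounded ball, of which the conjecture is the limiting case, and we allow the base to be curved. We assume throughout that
\begin{equation}\label{curv}
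\Ric(v,v)\ge\max\{0,\Sec(v,v')\}\qquad\text{for all orthonormal }v,v'.
\end{equation}
This holds if $\Sec\ge0$. For $n\ge3$ it says that the $(n-2)$-th intermediate Ricci curvature is nonnegative; lower bounds on this curvature were used for minimal graphs in \cite{CGMR}. Put $m_j(r)=\max_{\overline{B_r}}u_j$.

\begin{theorem}\label{th:local}
There are constants $C,\gamma>0$, depending only on $n$, such that any three disjoint admissible functions in $B_R$ satisfy
\begin{equation}\label{main}
\prod_{j=1}^3\min\Bigl\{1,\frac{m_j(r)}{r}\Bigr\}\le C\Bigl(\frac rR\Bigr)^{\gamma},\qquad 0<r\le R<\infty.
\end{equation}
\end{theorem}

No bound on the $u_j$ in $B_R$ is assumed. Letting $R\to\infty$ gives

\begin{corollary}\label{cor}
If $M$ satisfies (\ref{curv}), then $s(M)\le2$.
\end{corollary}

Linear functions show that equality holds for $M=\R\times M'$. For two graphs we have

\begin{theorem}\label{th:two}
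Let $u_1,u_2$ be disjoint entire admissible functions. Then $\liminf_{r\to\infty}m_j(r)/r>0$ for $j=1,2$. If $\alpha_j\in(0,\pi/2]$ is defined by $\tan\alpha_j=\limsup_{r\to\infty}m_j(r)/r$, then for all $x,y\in M$
\begin{equation}\label{two}
4\cos^2\frac{\alpha_1+\alpha_2}{2}\;u_1(x)u_2(y)\le
\sin\alpha_1\sin\alpha_2\,\bigl(d(x,y)^2+(u_1(x)-u_2(y))^2\bigr).
\end{equation}
\end{theorem}

Equality occurs in (\ref{two}) for linear functions of any slopes on complementary half-spaces of $\R^n$. Theorems~\ref{th:local} and \ref{th:two} are counterparts of the estimates of Friedland--Hayman \cite{FH} and Alt--Caffarelli--Friedman \cite{ACF} for disjointly supported harmonic functions. To our knowledge (\ref{main}) and (\ref{two}) are new even in $\R^2$.

A power of $r/R$ is the correct form of (\ref{main}). Indeed, the branched minimal surface $\zeta\mapsto(\zeta^2-\frac9{32}\bar\zeta^4,\operatorname{Re}\zeta^3)$ in $\mathbb C\times\R$ contains three disjoint admissible graphs near the origin, with $m_j(r)$ comparable to $r^{3/2}$. Thus $\gamma\le3/2$. We do not find the best $\gamma$. Nor have we been able to replace (\ref{curv}) by $\Ric\ge0$; the stronger condition enters whenever a Hessian is traced along a graph.

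The proofs use the hyperbolic distance to the subgraphs. Let $N=M\times\R$ carry the product metric, with distance $|XY|$ and height function $t$. On $H=M\times(0,\infty)$ the metric $t^{-2}g_N$ is complete, and its distance $\rho$ is given by
\begin{equation}\label{rho}
\cosh\rho(X,Y)=1+\frac{|XY|^2}{2ts},\qquad X=(x,t),\quad Y=(y,s).
\end{equation}
In particular $|\log(t/s)|\le\rho$ and $d(x,y)\le t\sinh\rho$. For an admissible $u_j$ set
$$
A_j=\{(x,t):x\in\overline{B_R},\ 0<t\le u_j(x)\},\qquad D_j=\rho(\,\cdot\,,A_j),\qquad w_{ij}=D_i+D_j .
$$
The set $A_j$ is closed in $H$, and $w_{ij}>0$ if $u_i,u_j$ are disjoint. A point $Z=(x,t)$ is called \textit{interior} for $u_j$ if $d(p,x)+t\sinh D_j(Z)<R$. Then $Z$ and its nearest points in $A_j$ lie over $B_R$. For entire functions every point is interior.

Theorem~\ref{th:local} is obtained by combining two results. The first says that an almost minimal value of $w_{12}$ persists upwards.

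\begin{theorem}\label{th:up}
For each $\eps\in(0,1)$ there is $\delta=\delta(n,\eps)>0$ with the following property. Let $u_1,u_2$ be disjoint and admissible, let $c\ge0$, and let $Q=\overline{B_T(x_0)}\times(0,T]$. Suppose that $w_{12}>c$ in $Q$, and that the points of $Q$ with $w_{12}\le c+1$ are interior for $u_1$ and $u_2$. If $w_{12}(x_0,t_0)\le c+\delta$ for some $t_0\le T$, then $w_{12}(x_0,T)\le c+\eps$.
\end{theorem}

The second says that three such sums cannot be almost minimal at one point.

\begin{theorem}\label{th:triple}
There is $\eps_0=\eps_0(n)\in(0,1)$ with the following property. Let $u_1,u_2,u_3$ be disjoint and admissible. Suppose that the closed ball $\cB\subset N$ of radius $T/2$ about $O=(p,T)$ consists of points interior for all three. If $c_{ij}\ge0$ and $w_{ij}>c_{ij}$ in $\cB$ for all $i<j$, then $w_{ij}(O)>c_{ij}+\eps_0$ for some $i<j$.
\end{theorem}

The use of the hyperbolic metric for minimal hypersurfaces in a half-space is due to Naff and Zhu \cite{NZ}, and it was brought to the present problem by Qiu and Yin. In $\R^n$, part (ii) of Lemma~\ref{lem:main} is essentially \cite[Lemma~3.1]{QY}; the parameter $\lambda$ in its proof and the form of the function $\psi$ come from there. Theorems~\ref{th:up} and \ref{th:triple} replace the blow-down analysis of \cite{QY}, and use neither compactness nor regularity theory for minimizers. The inf-convolution in Lemma~\ref{lem:lower} is modelled on Brendle's transport argument \cite{Br}.

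We use the following notation. Gradients, Hessians and volumes $|\cdot|$ refer to the product metric, $\Pi$ is a hyperplane in a tangent space of $N$, and $\top$ is the projection onto $\Pi$.
$$
\begin{array}{ll}
\Sigma_j,\ \nu_j&\text{the graph of $u_j$ over $B_R\cap\{u_j>0\}$ and its upward unit normal};\\
\Delta_\Pi f&=\tr_\Pi\Hess f;\\
\cL f&=t\diver(t\nabla f)=t^2\Delta f+t\,\partial_tf;\\
\cL_\Pi f&=t\,\Delta_\Pi(tf)=t^2\Delta_\Pi f+2t\scal{\partial_t^\top}{\nabla f};\\
\psi(x)&=\int_0^x\tau^{1/n-1}e^{-3\tau}\,d\tau .
\end{array}
$$
If $\Pi$ is tangent to a minimal hypersurface $\Sigma$, then $\Delta_\Pi f=\Delta_\Sigma f$. The letter $C$ denotes constants depending only on $n$. Rescaling the metric of $M$ and the functions $u_j$ by a common factor of length preserves (\ref{mse}), (\ref{curv}) and $\rho$.

\section{The distance estimates}

\subsection{Second variation}
An \textit{upper barrier} for $f$ at $Z$ is a smooth function $\tilde f\ge f$ near $Z$ with $\tilde f(Z)=f(Z)$; see \cite{Ca}. If a locally Lipschitz function has at each point of an open set an upper barrier with $\cL\tilde f\le0$ at that point, then it is a viscosity supersolution, and hence a weak supersolution \cite{Is}. The same holds for $\Delta$.

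For a unit vector $e$ tangent to $N$, let $\cR_e(\xi)=\scal{\mathrm{Rm}(\xi,e)e}{\xi}$. The kernel of this quadratic form contains $e$ and $\partial_t$. By (\ref{curv}), $\tr\cR_e\ge\max\{0,\cR_e(\zeta)\}$ for every unit vector $\zeta$. Let $\omega$ be a unit vector in the span of $e$ and $\partial_t$, and let $\zeta_1,\dots,\zeta_n$ be an orthonormal basis of $\omega^\perp$. Then for $0\le b\le a$
\begin{equation}\label{sum}
a^2\sum_{i<n}\cR_e(\zeta_i)+b^2\cR_e(\zeta_n)
=b^2\tr\cR_e+(a^2-b^2)\bigl(\tr\cR_e-\cR_e(\zeta_n)\bigr)\ge0 .
\end{equation}

Let $Y$ be a point of a hypersurface $\Sigma\subset N$ with vector second fundamental form $II$. Let $\Gamma:[0,1]\to N$ be a minimizing geodesic from $Y$ to a point $Z\ne Y$, and write $\Gamma'=\ell e$, $\ell=|YZ|$. We identify tangent spaces along $\Gamma$ by parallel transport. Fix a linear map $L:T_ZN\to T_Y\Sigma$. For $Z'=\exp_Z\xi$ near $Z$, put $Y'=\exp^\Sigma_Y(L\xi)$, and let $\cE(Z')$ be the integral of the squared speed of the curve
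$$
\tau\mapsto\exp_{\Gamma(\tau)}\bigl((1-\tau)\exp_Y^{-1}Y'+\tau\xi\bigr),\qquad0\le\tau\le1 .
$$
Then $\cE$ is smooth, $\cE(Z')\ge|Y'Z'|^2$, and $\cE(Z)=\ell^2$. With $\eta=L\xi$, the variation formulas give at $Z$
\begin{equation}\label{var}
\begin{aligned}
\tfrac12\,d\cE(\xi)&=\ell\scal{e}{\xi-\eta},\\
\tfrac12\Hess\cE(\xi,\xi)&=|\xi-\eta|^2-\ell^2\int_0^1\cR_e\bigl((1-\tau)\eta+\tau\xi\bigr)d\tau-\ell\scal{e}{II(\eta,\eta)} .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:r}
Let $r(x,t)=d(x_0,x)$. At each point of $N$ the function $r^2$ has an upper barrier $f$, independent of $t$, such that $|\nabla f|=2r$, $\Delta f\le2n$ and $\Delta_\Pi f\le2n$ for every $\Pi$ at that point.
\end{lemma}

\begin{proof}
At $x=x_0$ take $f=r^2$. Otherwise make the above construction in $M$ with the fixed endpoint $x_0$, that is, with $L=0$. Then
$\frac12\Hess f(\xi,\xi)=|\xi|^2-\scal{\xi}{\partial_t}^2-r^2\int_0^1\tau^2\cR_e(\xi)\,d\tau$.
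The traces of $\cR_e$ over $TN$ and over $\Pi$ are nonnegative.
\end{proof}

\subsection{The main inequality}
Here we drop the index $j$.

\begin{lemma}\label{lem:main}
Let $Z\in H\setminus A$ be interior for $u$.
\begin{itemize}
\item[(i)] $D$ has an upper barrier $\tilde D$ at $Z$ with $\cL\tilde D\le0$ at $Z$.
\item[(ii)] For every hyperplane $\Pi\subset T_ZN$, $D$ has an upper barrier $\tilde D$ at $Z$ such that $\cL_\Pi\psi(\tilde D-c)\le0$ at $Z$ whenever $0\le c<D(Z)$.
\end{itemize}
In both cases $t|\nabla\tilde D|=1$ at $Z$.
\end{lemma}

\begin{proof}
Let $Y=(y,s)$ be a $\rho$-nearest point of $A$ to $Z=(x,t)$. It lies on $\Sigma$, and by (\ref{rho}) it minimizes $|YZ|^2/(2s)$. The first variation shows that $\mathbf n=e+\frac{\ell}{2s}\partial_t$ is orthogonal to $T_Y\Sigma$. Since $\ell\scal{e}{\partial_t}=t-s$, we have $|\mathbf n|^2=t/s+\ell^2/(4s^2)>0$.

Let $s'$ be the height of $Y'$, and define $q$ and $\tilde D$ near $Z$ by
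$$
q=\frac{\cE}{2s'}=t(\cosh\tilde D-1).
$$
For every choice of $L$, the function $\tilde D$ is an upper barrier for $D$. At $Z$ we have $ds'(\xi)=\scal{\partial_t}{\eta}$ and $\Hess s'(\xi,\xi)=\scal{\partial_t}{II(\eta,\eta)}$. Hence $\nabla q=\ell e/s$. Let $\sigma$ be the reflection in $e^\perp$, and put $\omega=t\nabla\tilde D(Z)$. Then
$$
\omega\sinh D=\frac\ell s\,e-\frac{\ell^2}{2st}\,\partial_t=-\frac\ell t\,\sigma\mathbf n .
$$
By (\ref{rho}) the right side has length $\sinh D$. So $\omega$ is a unit vector in the span of $e$ and $\partial_t$, and $\omega^\perp=\sigma T_Y\Sigma$. Taking the vertical component, we also get
\begin{equation}\label{ts}
t/s=\cosh D+\scal{\omega}{\partial_t}\sinh D .
\end{equation}

Now differentiate $q$ twice using (\ref{var}). The terms of $s\Hess q(\xi,\xi)$ without $\cR_e$ or $II$ add up to $|\xi-\eta-\frac\ell s\scal{\partial_t}{\eta}e|^2$. As $\scal{\mathbf n}{\eta}=0$, this equals $|\xi-\sigma\eta|^2$. Since $\sigma\eta-\eta$ is a multiple of $e$,
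\begin{equation}\label{hess}
s\Hess q(\xi,\xi)=|\xi-\sigma\eta|^2-\ell^2\int_0^1\cR_e\bigl((1-\tau)\sigma\eta+\tau\xi\bigr)d\tau-\ell\scal{\mathbf n}{II(\eta,\eta)} .
\end{equation}

(i) Let $\sigma L$ be the orthogonal projection onto $\omega^\perp$. In the trace of (\ref{hess}) the last term vanishes, because $\Sigma$ is minimal. By (\ref{sum}), $\Delta q\le1/s$. On the other hand, the chain rule and (\ref{ts}) give
$$
t\,\Delta q=\sinh D\;\cL\tilde D+\cosh D+\scal{\omega}{\partial_t}\sinh D=\sinh D\;\cL\tilde D+t/s .
$$
Thus $\cL\tilde D\le0$.

(ii) Let $\theta\in[0,\pi/2]$ be the angle between $\Pi$ and $\omega^\perp$. Choose orthonormal bases $\zeta_i$ of $\omega^\perp$ and $\xi_i$ of $\Pi$ with $\xi_i=\zeta_i$ for $i<n$ and $\xi_n=\cos\theta\,\zeta_n+\sin\theta\,\omega$. Put $\lambda=1-(1-\cos\theta)/n$, and choose $L$ with $\sigma L\xi_i=\lambda\zeta_i$. Sum (\ref{hess}) over the $\xi_i$. The $II$ terms again cancel. The curvature terms are nonpositive by (\ref{sum}), with $a=(1-\tau)\lambda+\tau$ and $b=(1-\tau)\lambda+\tau\cos\theta$. Hence
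$$
s\,\Delta_\Pi q\le n+n\lambda^2-2\lambda(n-1+\cos\theta)=n(1-\lambda^2)\le\Bigl(2-\frac1n\Bigr)\sin^2\theta .
$$
Moreover $t|\nabla^\top\tilde D|=\sin\theta$, so $t\Delta_\Pi q=\sinh D\,\cL_\Pi\tilde D+\cosh D\sin^2\theta$. Using $t/s\le\cosh D+\sinh D$ and $\coth D\le1+1/D$, we obtain
$$
\cL_\Pi\tilde D\le\Bigl(2+\Bigl(1-\frac1n\Bigr)\coth D\Bigr)\sin^2\theta\le\Bigl(3+\frac{1-1/n}{D-c}\Bigr)\sin^2\theta .
$$
The last bracket is $-\psi''/\psi'$ evaluated at $D-c$. The claim follows from
$\cL_\Pi\psi(\tilde D-c)=\psi'\cL_\Pi\tilde D+\psi''\sin^2\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:up}}
Rescale so that $T=1$, write $w=w_{12}$, and suppose that $w(x_0,1)>c+\eps$. Put $a=\eps/4$. Since $w$ is $2$-Lipschitz for $\rho$, we have $w>c+\eps/2$ on $\overline{B_a(x_0)}\times\{1\}$.

Let $k=3\sqrt{n\Lambda}$, where $\Lambda=\Lambda(n,\eps)$ is so large that $e^{k-\Lambda a^2}\le1/2$. Choose $b=b(n,\eps)>0$ with
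$$
be^k\le\psi(\eps/2),\qquad b\,e^{k+3}(1+k+2\Lambda)\le\frac1{2(1+2\Lambda/k)} .
$$
For $0<\beta\le1$ and $r=d(x_0,\cdot)$, define on $\overline{B_a(x_0)}\times(0,1]$
$$
g=t^\beta e^{kt-\Lambda r^2},\qquad G=\psi(w-c)-b\,(g-1/2).
$$
We claim that $G\ge0$. Granting this, let $\beta\to0$ to get $\psi(w(x_0,t_0)-c)\ge b/2$. The theorem then holds for any $\delta$ with $\psi(\delta)<b/2$.

We have $G\ge0$ for $t=1$, for $r=a$, and for small $t$. If the claim fails, $G$ therefore has a negative minimum at a point $Z$ of the open cylinder. There $\psi(w-c)<be^k$, so $w<c+1$. In particular, $Z$ is interior for $u_1$ and $u_2$, and $\psi'(w-c)\ge e^{-3}$. In the definition of $g$, replace $r^2$ by the barrier of Lemma~\ref{lem:r}. This gives a smooth function $\tilde g\le g$ with equality at $Z$. At $Z$ put
$$
V=\nabla\log\tilde g,\qquad v=\scal{V}{\partial_t}=k+\beta/t .
$$
Then $|V|\le(1+2\Lambda/k)v$ and $t|\nabla\tilde g|\le e^k(1+k+2\Lambda)$.

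Suppose first that $Z\notin A_1\cup A_2$, and take $\tilde D_1,\tilde D_2$ from Lemma~\ref{lem:main}(i). The function $\psi(\tilde D_1+\tilde D_2-c)-b\tilde g$ has a local minimum at $Z$. But $\cL$ of the first term is nonpositive, as $\psi$ is concave and increasing, while
$$
\cL\tilde g/\tilde g\ge t^2|V|^2+kt-2n\Lambda t^2>0 .
$$
This is a contradiction.

By symmetry, it remains to consider $Z\in A_1$. Then $D_2(Z)>c$. Take $\tilde D_2$ from Lemma~\ref{lem:main}(ii), with $\Pi=T_Z\Sigma_1$ if $Z\in\Sigma_1$ and any $\Pi$ otherwise. The function $\psi(D_1+\tilde D_2-c)-b\tilde g$ has a local minimum at $Z$. At $Z$ put
$$
\omega=t\nabla\tilde D_2,\qquad P=\frac{b\,t\nabla\tilde g}{\psi'(w-c)} .
$$
Then $|\omega|=1$, and the choice of $b$ gives $|P|\le1/2$ and $|P||V|\le v/2$. If $Z\notin\Sigma_1$, then $D_1$ vanishes near $Z$ and so $P=\omega$, which is impossible. Hence $Z\in\Sigma_1$.

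Near $Z$, the function $D_1$ is the positive part of the smooth signed $\rho$-distance to $\Sigma_1$, whose gradient at $Z$ is $\nu_1/t$. The first order condition for a minimum is therefore $P-\omega=\mu\nu_1$ with $0\le\mu\le1$. Here $\mu\ge1-|P|\ge1/2$. From $|P-\mu\nu_1|=1$ we get
$$
2\mu\scal{P}{\nu_1}=|P|^2+\mu^2-1\le|P|^2 ,
$$
so $\scal{P}{\nu_1}\le|P|^2$. As $P$ is a positive multiple of $V$, it follows that $\scal{V}{\nu_1}\le|P||V|\le v/2$. Since $\Sigma_1$ is a graph, $0<\scal{\nu_1}{\partial_t}\le1$. Thus
$$
|V^\top|\ge\scal{V^\top}{\partial_t}=v-\scal{V}{\nu_1}\scal{\nu_1}{\partial_t}\ge v/2 .
$$
By Lemma~\ref{lem:r},
$$
\cL_\Pi\tilde g/\tilde g\ge t^2|V^\top|^2-\beta-2n\Lambda t^2+2t\scal{V^\top}{\partial_t}\ge t^2(k^2/4-2n\Lambda)+kt>0 .
$$
Hence $\cL_\Pi\bigl(\psi(\tilde D_2-c)-b\tilde g\bigr)<0$ at $Z$. But the restriction of this function to the minimal hypersurface $\Sigma_1$ has a local minimum at $Z$. This contradiction proves the claim.\qed

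\section{The volume estimates}

In this section $O=(p,1)$, and $\cB_r$ is the closed ball of radius $r$ about $O$ in $N$. We assume that $\cB=\cB_{1/2}$ consists of points interior for three disjoint admissible functions. On $\cB$ we have $1/2\le t\le3/2$ and $\rho(X,Y)\le2|XY|$. Also $|OZ|\le e^{\rho(O,Z)}-1$ for all $Z\in H$.

Let $c_1,c_2,c_3\ge0$ be numbers such that the functions $f_j=D_j-c_j$ satisfy
\begin{equation}\label{disj}
f_i+f_j>0\quad\text{in }\cB\qquad(i\ne j).
\end{equation}
Put $F=\max_jf_j$. This function is positive on $\cB$ and $1$-Lipschitz for $\rho$. We estimate from both sides the quantity
$$
\Theta(\lambda)=\lambda\,\frac{|\{F\le1/\lambda\}\cap\cB_{1/8}|}{|\cB|} ,
$$
which measures the set where all three thickened subgraphs $\{f_j\le 0\}$ nearly meet.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
$\Theta(8^k)\le C(2/3)^k$ for $k=0,1,2,\dots$
\end{lemma}

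\begin{proof}
Define a unit vector field $\Xi_j$ almost everywhere in $\cB$ as follows. Outside $A_j$ let $\Xi_j=t\nabla D_j$. In $A_j$ let it be $\nu_j$, extended independently of $t$. The divergence is weakly nonpositive outside $A_j$ by Lemma~\ref{lem:main}(i), and it vanishes inside $A_j$ by (\ref{mse}). Near $\Sigma_j$ both fields are smooth up to $\Sigma_j$, where they agree. Hence $\diver\Xi_j\le0$ weakly in the open ball.

Let $\phi\ge0$ be Lipschitz with compact support in the open ball. For $\mu>0$ put $\chi_j=e^{-\mu\max\{f_j,0\}}$, and test with $\phi\chi_j$. Since $c_j\ge0$, we have $\scal{\Xi_j}{\nabla f_j}=1/t$ almost everywhere on $\{f_j>0\}$. Therefore
\begin{equation}\label{cal}
\mu\int_{\{f_j>0\}}\frac{\phi\chi_j}{t}\le\int\chi_j|\nabla\phi| .
\end{equation}
By (\ref{disj}), each point of $\cB$ lies in at least two of the sets $\{f_j>0\}$.

First take $\mu=\lambda\ge1$, and let $\phi$ be a cutoff equal to $1$ on $\cB_{1/4}$ with $|\nabla\phi|\le8$. Summing over $j$ gives
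\begin{equation}\label{crude}
\lambda\int_{\cB_{1/4}}e^{-\lambda F}\le C|\cB| .
\end{equation}
Next let $0\le\varphi\le1$ be a cutoff equal to $1$ on $\cB_{1/8}$ and supported in $\cB_{1/4}$, with $|\nabla\varphi|\le8$. Take $\mu=7\lambda$ and $\phi=\varphi e^{-\lambda F}$. Then $|\nabla\phi|\le\lambda\phi/t+e^{-\lambda F}|\nabla\varphi|$ and $\phi\chi_j\ge\varphi e^{-8\lambda F}$. So (\ref{cal}) and (\ref{crude}) yield
$$
6\lambda\int_{\{f_j>0\}}\frac{\varphi e^{-8\lambda F}}t\le\lambda\int_{\{f_j\le0\}}\frac{\varphi e^{-\lambda F}}t+\frac{C|\cB|}\lambda .
$$
In the sum over $j$, each point is counted at least twice on the left and at most once on the right. For $J(\lambda)=\lambda\int\varphi e^{-\lambda F}/t$ this means that
$$
J(8\lambda)\le\tfrac23J(\lambda)+C|\cB|/\lambda .
$$
As $J(1)\le C|\cB|$, iteration gives $J(8^k)\le C(2/3)^k|\cB|$. Finally, $\Theta(\lambda)|\cB|\le CJ(\lambda)$.
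\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
Suppose that $c_1=0$. For each $\lambda\ge100$ there is $\eps_1=\eps_1(n,\lambda)>0$ such that $F(O)\le\eps_1$ implies $\Theta(\lambda)\ge\frac12\,25^{-n-1}$.
\end{lemma}

\begin{proof}
Put $\kappa=1/(5\lambda)$. Choose $\eps_1\le\kappa/10$ so small that $h_0=3\psi(2\eps_1)$ satisfies $h_0e^{1/\kappa}\le\psi(\kappa)/2$.

There is a point $X_0\in\Sigma_1$ with $\rho(O,X_0)\le\eps_1$. If $O\notin A_1$, take a nearest point of $A_1$. If $O\in A_1$, follow a minimizing $\rho$-geodesic from $O$ towards $A_2$ for the length $f_2(O)$. At its end $f_2=0$, so $f_1>0$, and the geodesic has crossed $\Sigma_1$.

On the compact set $\Sigma_1\cap\cB$ we have $f_2,f_3>0$. Define there
$$
h=t\bigl(\psi(f_2)+\psi(f_3)\bigr),\qquad g=\kappa\log(1+h/h_0).
$$
Then $h(X_0)\le h_0$. By Lemma~\ref{lem:main}(ii), at each point in the open ball $h$ has an upper barrier on $\Sigma_1$ with $\Delta_{\Sigma_1}\tilde h\le0$. So $g$ has an upper barrier with
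\begin{equation}\label{log}
\Delta_{\Sigma_1}\tilde g\le-|\nabla^{\Sigma_1}\tilde g|^2/\kappa .
\end{equation}
Consider the $1$-Lipschitz function
$$
U(Z)=\min\{|XZ|+g(X):X\in\Sigma_1\cap\cB\} .
$$
It satisfies $U\ge0$ and $U(O)\le2\eps_1+\kappa\log2\le\kappa$.

We claim that $U$ is weakly superharmonic, with $|\nabla U|=1$ almost everywhere, in the set $\{F>3\kappa\}\cap\operatorname{int}\cB_{1/8}$. Let $Z$ belong to this set, and let $Y$ realize the minimum defining $U(Z)$. Since $U(Z)\le1/8+\kappa$, the point $Y$ lies in the interior of $\cB$ and $g(Y)\le1$. Thus $h(Y)\le\psi(\kappa)/2$, which gives $F(Y)\le\kappa$. Hence $\rho(Y,Z)>2\kappa$, and so $\ell=|YZ|>\kappa$.

Use the construction (\ref{var}) for $\Sigma_1$, and the barrier $\tilde g$ at $Y$. The function $\tilde U=\sqrt{\cE}+\tilde g(Y')$ is an upper barrier for $U$ at $Z$. By the first variation, $\nabla^{\Sigma_1}\tilde g$ is the projection of $e$ onto $T_Y\Sigma_1$. Consequently $\nabla\tilde U=e$, and $|\nabla^{\Sigma_1}\tilde g|=\sin\theta$, where $\theta\in[0,\pi/2]$ is the angle between $T_Y\Sigma_1$ and $e^\perp$.

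Choose orthonormal bases $\zeta_i$ of $e^\perp$ and $\eta_i$ of $T_Y\Sigma_1$ with $\eta_i=\zeta_i$ for $i<n$ and $\eta_n=\cos\theta\,\zeta_n+\sin\theta\,e$. Set $L\zeta_i=\eta_i$ and $Le=0$. We have
$$
\ell\Hess\sqrt{\cE}\,(\xi,\xi)=\tfrac12\Hess\cE(\xi,\xi)-\scal{e}{\xi-\eta}^2 .
$$
In the trace the $II$ terms cancel. The curvature terms are nonpositive by (\ref{sum}), with $\omega=e$, $a=1$ and $b=(1-\tau)\cos\theta+\tau$. Together with (\ref{log}), this gives
$$
\Delta\tilde U\le\frac{(1-\cos\theta)^2}{\ell}-\frac{\sin^2\theta}{\kappa}\le0
$$
at $Z$, and the claim follows.

Now put
$$
\phi(Z)=\max\{0,\tfrac1{10}-2U(Z)-|OZ|\},\qquad\chi=\min\{1,\max\{0,F/\kappa-4\}\} .
$$
The product $\phi\chi$ has compact support in the set where $U$ is superharmonic. Almost everywhere on $\{\phi\chi>0\}$ we have $\scal{\nabla U}{\nabla\phi}\le-1$. Also $\phi|\nabla\chi|\le\lambda$, and $\chi=1$ where $F\ge1/\lambda$. So the inequality $\int\scal{\nabla U}{\nabla(\phi\chi)}\ge0$ gives
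$$
|\{\phi>0\}\cap\{F>1/\lambda\}|\le\lambda\,|\{F\le1/\lambda\}\cap\cB_{1/8}| .
$$
Since $\phi>0$ on $\cB_{1/50}$, we conclude that $|\cB_{1/50}|\le2\Theta(\lambda)|\cB|$. By the Bishop--Gromov inequality, $|\cB_{1/50}|\ge25^{-n-1}|\cB|$.
\end{proof}

The next lemma reduces matters to the case $c_1=0$.

\begin{lemma}\label{lem:near}
If $F(O)\le\eps$, then $a:=\min\{1,D_1(O),D_2(O),D_3(O)\}\le C\eps$.
\end{lemma}

\begin{proof}
We may assume that $a\ge20\eps$. Put $v=f_1+f_2+f_3$. By (\ref{disj}), $v>0$ and $v>-f_1$ in $\cB$. The ball $\cB_{3a/8}$ meets none of the $A_j$, so $\cL v\le0$ there in the barrier sense.

Move from $O$ towards $A_1$ by the $\rho$-distance $a/10$. We reach a point $Z_1$ with $|OZ_1|\le a/8$ and $v(Z_1)\ge a/10-\eps\ge a/20$. Let $\varrho$ be the distance in $N$ from $Z_1$. As $v$ is $6$-Lipschitz in $\cB$, we have $v\ge a/40$ where $\varrho\le a/240$. For $0<\varrho\le a/4$, Laplacian comparison gives
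$$
\cL\varrho^{-n}\ge nt^2\varrho^{-n-2}(1-\varrho/t)>0
$$
in the barrier sense. By the maximum principle,
$$
v\ge\frac a{40}\Bigl(\frac a{240}\Bigr)^n\Bigl(\varrho^{-n}-\Bigl(\frac a4\Bigr)^{-n}\Bigr)\qquad\text{for }\frac a{240}\le\varrho\le\frac a4 .
$$
Therefore $a\le Cv(O)\le3C\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:triple}}
Rescale so that $T=1$. Suppose that $w_{ij}(O)\le c_{ij}+\eps_0$ for all three pairs, and put
$$
c_j=\max\{0,D_j(O)-\eps_0\} .
$$
Then $c_i+c_j\le\max\{0,w_{ij}(O)-\eps_0\}\le c_{ij}$. So (\ref{disj}) holds, and $F(O)\le\eps_0$. If $\eps_0$ is small, Lemma~\ref{lem:near} gives, after renumbering, $D_1(O)\le C\eps_0$. Replace $c_1$ by $0$. This preserves (\ref{disj}), and now $F(O)\le C\eps_0$.

By Lemma~\ref{lem:upper} there is $\lambda=8^k\ge100$, depending only on $n$, with $\Theta(\lambda)<\frac12\,25^{-n-1}$. If $C\eps_0\le\eps_1(n,\lambda)$, this contradicts Lemma~\ref{lem:lower}.\qed

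\section{Proofs of Theorems~\ref{th:local} and \ref{th:two}}

\subsection{Proof of Theorem~\ref{th:local}}
We may assume that $m_j(r)>0$ for all $j$. For $\varrho>0$ put
$$
Q_\varrho=\overline{B_\varrho}\times(0,\varrho],\qquad d_{ij}(\varrho)=\inf_{Q_\varrho}w_{ij},\qquad S(\varrho)=\sum_{i<j}d_{ij}(\varrho).
$$
These functions are nonnegative and nonincreasing in $\varrho$. Let $\delta=\delta(n,\eps_0/2)$ be as in Theorem~\ref{th:up}, and let $K=8/\eps_0$. We claim that
\begin{equation}\label{gain}
S(K\varrho)\le S(\varrho)-\delta/2\qquad\text{if }\varrho\ge r\text{ and }K\varrho\,e^{S(r)+2}<R .
\end{equation}

Under these conditions, a point of $Q_{K\varrho}$ with $D_j\le S(r)+2$ is interior for $u_j$. Suppose that (\ref{gain}) fails. Then $d_{ij}(\varrho)<d_{ij}(K\varrho)+\delta/2$ for each pair. Put
$$
c_{ij}=\max\{0,d_{ij}(K\varrho)-\delta/2\}\le S(r).
$$
We have $w_{ij}>c_{ij}$ in $Q_{K\varrho}$, and $w_{ij}(x_0,t_0)\le c_{ij}+\delta$ at some point $(x_0,t_0)\in Q_\varrho$ depending on the pair. Apply Theorem~\ref{th:up} with $T=K\varrho/2$. It gives $w_{ij}(x_0,T)\le c_{ij}+\eps_0/2$. The point $O=(p,T)$ is within $\rho$-distance $2/K$ of $(x_0,T)$. Hence $w_{ij}(O)\le c_{ij}+\eps_0$ for all three pairs.

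The ball $\cB$ of radius $T/2$ about $O$ lies in $Q_{K\varrho}$, and $D_j\le D_j(O)+1\le S(r)+2$ on it. So Theorem~\ref{th:triple} applies and gives a contradiction. This proves (\ref{gain}).

Let $l$ be the least integer greater than $2S(r)/\delta$. If $K^lre^{S(r)+2}<R$, then $l$ applications of (\ref{gain}) give $S(K^lr)<0$, which is impossible. Therefore
\begin{equation}\label{Rr}
\log(R/r)\le C\,(1+S(r)).
\end{equation}
Put $\mu_j=\min\{1,m_j(r)/r\}$. The set $A_j$ contains a point of height $\mu_jr$ over $\overline{B_r}$. By (\ref{rho}), $D_j(p,r)\le\log(3/\mu_j)$. Thus
$$
S(r)\le2\sum_jD_j(p,r)\le2\log\frac{27}{\mu_1\mu_2\mu_3} ,
$$
and (\ref{Rr}) yields (\ref{main}).\qed

\subsection{Proof of Theorem~\ref{th:two}}
Let $c_*=\inf_Hw_{12}=\rho(A_1,A_2)$. Given $\eps\in(0,1)$, take $\delta$ from Theorem~\ref{th:up} and a point with $w_{12}(x_0,t_0)<c_*+\delta/2$. That theorem, with $c=\max\{0,c_*-\delta/2\}$, gives $w_{12}(x_0,T)\le c_*+\eps$ for all $T\ge t_0$. Since $\rho((x_0,T),(p,T))\to0$ as $T\to\infty$, we obtain
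\begin{equation}\label{limit}
\lim_{T\to\infty}\bigl(D_1(p,T)+D_2(p,T)\bigr)=c_* .
\end{equation}

Put $b=c_*+1$, and let $(y,s)$ be a nearest point of $A_j$ to $(p,T)$. For large $T$ we have $s\ge e^{-b}T$ and $d(p,y)\le e^bT$. Hence $\liminf m_j(r)/r\ge e^{-2b}$.

If $\alpha_j<\pi/2$, then $s\le(\tan\alpha_j+o(1))\,d(p,y)$ as $T\to\infty$. So
$$
\cosh D_j(p,T)=\frac{d(p,y)^2+s^2+T^2}{2sT}\ge\frac{\sqrt{d(p,y)^2+s^2}}{s}\ge\frac1{\sin\alpha_j}-o(1).
$$
This means that $\liminf D_j(p,T)\ge\log\cot(\alpha_j/2)$, an inequality which is trivial for $\alpha_j=\pi/2$. By (\ref{limit}),
$$
e^{-c_*}\le\tau:=\tan(\alpha_1/2)\tan(\alpha_2/2)\le1 .
$$
Finally, let $X=(x,u_1(x))$ and $Y=(y,u_2(y))$ have positive heights. By (\ref{rho}),
$$
\frac{|XY|^2}{4u_1(x)u_2(y)}=\sinh^2\frac{\rho(X,Y)}2\ge\frac{(1-\tau)^2}{4\tau}=\frac{\cos^2\frac{\alpha_1+\alpha_2}2}{\sin\alpha_1\sin\alpha_2},
$$
which is (\ref{two}).\qed

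\end{document}
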